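\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,centering,scale=0.7]{geometry}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[$L_1$-uniqueness for monotone equations with jumps]{Ergodicity and
  $L_1$-uniqueness for monotone stochastic equations with Poisson
  noise: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Marinelli and Ziglio on the
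  essential $m$-dissipativity in $L_1$ of the Kolmogorov operator of a
  monotone stochastic evolution equation with jumps. The proof tests
  the adjoint resolvent equation against a pair of Kantorovich
  potentials. It needs no approximating equation and no derivative of
  the stochastic flow. As a result, the regularizability hypothesis on
  the drift can be dropped, the noise may be multiplicative, and
  smooth cylindrical functions form a core. Brief proofs of the
  accompanying results on invariant measures are included.
\end{abstract}

\maketitle

\section{Introduction}
We are concerned with the invariant measures and the Kolmogorov
operator $L$ of the equation
\begin{equation}\label{eq:spde}
  du(t)+Au(t)\,dt=\int_Z G(u(t-),z)\,\bar\mu(dt,dz),\qquad u(0)=x,
\end{equation}
on a Gelfand triple $V\subset H\subset V'$. Here $A:V\to V'$ is
monotone and $\bar\mu$ is a compensated Poisson random measure. The
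model cases are the $p$-Laplace and porous media equations with jump
noise.

Marinelli and Ziglio \cite{MZ} showed that \eqref{eq:spde} has ergodic
invariant measures if $V$ is compactly embedded in $H$. Their work
culminates in the following theorem \cite[Thm.~3.2]{MZ}: if $\nu$ is
infinitesimally invariant and has a finite $p$-th moment in $V$, then
the closure of $L$ in $L_1(H,\nu)$ generates a Markovian contraction
semigroup that leaves $\nu$ invariant. They assume that the noise is
additive and that $A$ can be approximated by suitable differentiable
monotone operators. Their proof smooths these operators once more by a
Gaussian convolution, solves the resulting stochastic equation, and
estimates the derivative of its flow both in $H$ and in $V'$. Later
results of this kind for other equations, such as \cite{MS,GM}, also
rest on derivatives of a flow.

We prove this theorem without either assumption
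(Theorem~\ref{thm:main}). The idea is as follows. By the Hahn--Banach
theorem, it is enough to show that two probability solutions
$\rho_1,\rho_2$ of $\rho-L^*\rho=\nu$ coincide. Let $(X_1,X_2)$ be an
optimal coupling for the quadratic cost, with potentials
$\phi_1(x)-\phi_2(y)\le|x-y|^2$. Equality holds at $(X_1,X_2)$, so the
maximum principle and monotonicity formally give
$L\phi_1(X_1)\le L\phi_2(X_2)$. Since $\phi_1\le\phi_2$,
\[
  \E|X_1-X_2|^2=\int(\phi_1-\phi_2)\,d\nu
  +\E\big[L\phi_1(X_1)-L\phi_2(X_2)\big]\le0 .
\]
To turn this into a proof, we replace $|\cdot|^2$ by a function of
finitely many coordinates and mollify the potentials. The coefficients
$A$ and $G$ are never modified. Beyond basic functional analysis, we
use only Kantorovich duality, Rademacher's theorem in finite
dimensions, and the Lumer--Phillips theorem.

The method has close antecedents in $\R^d$. Natile, Peletier and
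Savar\'e \cite{NPS} combine Kantorovich duality with doubling of
variables to prove uniqueness for Fokker--Planck equations with
monotone drift; they smooth the drift and solve the backward equation.
The idea of applying the generator directly to the optimal potentials
is found in Alfonsi, Corbetta and Jourdain \cite{ACJ}, for jump
processes with bounded intensity; see also \cite{BGG}. The link
between $L_1$-uniqueness and uniqueness for measures is classical (see
\cite{Eb,BKRS}), and the latter can also be studied through martingale
problems \cite{BK}. What we add is the use of the potentials in the
resolvent equation, where there is no time derivative to justify, and
a cost adapted to a drift with values in $V'$.

Section~\ref{sec:inv} contains the assumptions and the results on
invariant measures. There we follow the classical route, as does
\cite{MZ}, and only shorten the estimates. The main theorem is proved
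in Section~\ref{sec:Kol}, using nothing from Section~\ref{sec:inv}
except the setting. Examples are given in Section~\ref{sec:ex}.

\subsection{Notation}
The norm of $H$ is $|\cdot|$, and $\ip{\cdot}{\cdot}$ is its scalar
product as well as the pairing of $V'$ with $V$. We set $|x|_V=\infty$
for $x\in H\setminus V$. The set of Borel probability measures on $H$,
with the topology of weak convergence, is $\cP$, and
\[
  \cP_V:=\Big\{\rho\in\cP:\ \int|x|_V^p\,\rho(dx)<\infty\Big\}.
\]
Functions in $C^k_b$ are bounded together with their derivatives up to
order $k$, and $C^{1,1}_b$ consists of the functions in $C^1_b$ with
Lipschitz derivative. The symbol $\lesssim$ denotes inequality up to a
multiplicative constant.

\section{Invariant measures and ergodicity}\label{sec:inv}
Let $H$ be a real separable Hilbert space and $V$ a reflexive Banach
space, densely and compactly embedded in $H$. Then $H$ is dense in
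$V'$, and closed balls of $V$ are compact in $H$. Let
$(Z,\mathcal Z,m)$ be a $\sigma$-finite measure space, and let
$\bar\mu$ be a compensated Poisson measure with intensity
$dt\otimes m$. The map $A:V\to V'$ is demicontinuous, and
$G:H\times Z\to H$ is measurable with
$|G(x,\cdot)|_m^2:=\int_Z|G(x,z)|^2\,m(dz)<\infty$. We assume that, for
some $p\ge2$, some $c_1,c_2,c_3>0$, and all $x,y\in V$,
\begin{align}
  2\ip{Ax-Ay}{x-y}-|G(x,\cdot)-G(y,\cdot)|_m^2&\ge0,\label{eq:mon}\\
  2\ip{Ax}{x}-|G(x,\cdot)|_m^2&\ge c_1|x|_V^p-c_2,\label{eq:coer}\\
  |Ax|_{V'}&\le c_3(1+|x|_V^{p-1}).\label{eq:growth}
\end{align}
In particular $|G(x,\cdot)|_m^2\lesssim1+|x|_V^p$. This is the setting
of \cite{MZ}. For $p>2$ a term $\alpha_0|x|^2$ is allowed there on the
left of \eqref{eq:coer}, but Young's inequality absorbs it into the
right-hand side.

By Gy\"ongy's theorem \cite[Thm.~2.10]{Gy}, for each $x\in H$ equation
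\eqref{eq:spde} has a unique solution $u(\cdot,x)$. It is a Markov
process, c\`adl\`ag in $H$, with
$\E\sup_{t\le T}|u|^2+\E\int_0^T|u|_V^p\,dt<\infty$ for all $T$. Write
$P_tf(x)=\E f(u(t,x))$, and let $\Lambda(x,y)$ be the left-hand side of
\eqref{eq:mon}. The It\^o formula for the squared norm \cite{GK} gives
\begin{gather}
  \E|u(t,x)|^2+c_1\int_0^t\E|u(s,x)|_V^p\,ds\le|x|^2+c_2t,
  \label{eq:energy}\\
  \E|u(t,x)-u(t,y)|^2+\int_0^t\E\Lambda(u(s,x),u(s,y))\,ds=|x-y|^2.
  \label{eq:diff}
\end{gather}
Since $\Lambda\ge0$, the semigroup $P_t$ is Feller.

\begin{thm}\label{thm:inv}
  The semigroup $P_t$ has an ergodic invariant measure. Every
  invariant measure $\nu\in\cP$ satisfies
  $\int|x|_V^p\,\nu(dx)\le c_2/c_1$. In particular $\nu(V)=1$ and
  $\int|x|^2\,\nu(dx)<\infty$.
\end{thm}
\begin{proof}
  Set $\Theta=|\cdot|_V^p$ and $Q_t=t^{-1}\int_0^tP_s\,ds$. By
  \eqref{eq:energy}, $Q_t\Theta(x)\le(c_2+|x|^2/t)/c_1$. The sublevel
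  sets of $\Theta$ are compact, so the measures $Q_t^*\delta_0$ are
  tight, and the Krylov--Bogoliubov theorem provides an invariant
  measure. For any invariant $\nu$, the usual truncation gives
  \[
    \int\Theta\wedge N\,d\nu=\int Q_t(\Theta\wedge N)\,d\nu
    \le\int N\wedge\frac{c_2+|x|^2/t}{c_1}\,\nu(dx).
  \]
  Letting $t\to\infty$ and then $N\to\infty$ proves the moment bound.
  The convex set of invariant measures is therefore tight, and it is
  closed by the Feller property. By the Krein--Milman theorem it has
  an extreme point, and extreme invariant measures are ergodic
  \cite[Ch.~3]{DZ}.
\end{proof}

The strictly dissipative and the superlinear case can be treated
together.
\begin{prop}
  Suppose that $\Lambda(x,y)\ge\eta|x-y|^{2+\delta}$ on $V\times V$,
  with $\eta>0$ and $\delta\ge0$. Then the invariant measure $\nu$ is
  unique and strongly mixing. For bounded Lipschitz $f$,
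  \[
    \Big|P_tf(x)-\int f\,d\nu\Big|\le\Lip(f)\times
    \begin{cases}
      e^{-\eta t/2}\int|x-y|\,\nu(dy),&\delta=0,\\
      (\eta\delta t/2)^{-1/\delta},&\delta>0.
    \end{cases}
  \]
\end{prop}
\begin{proof}
  By \eqref{eq:diff} and Jensen's inequality, the absolutely
  continuous function $r(t)=\E|u(t,x)-u(t,y)|^2$ satisfies
  $r'\le-\eta r^{1+\delta/2}$. Hence $r(t)\le e^{-\eta t}|x-y|^2$ if
  $\delta=0$, and $r(t)\le(\eta\delta t/2)^{-2/\delta}$ if $\delta>0$.
  Integrate $|P_tf(x)-P_tf(y)|\le\Lip(f)\sqrt{r(t)}$ in $y$ against any
  invariant measure. This gives the estimate, hence uniqueness. By
  density, $P_tf\to\int f\,d\nu$ in $L_2(H,\nu)$ for every
  $f\in L_2(H,\nu)$.
\end{proof}

\section{Essential $m$-dissipativity of the Kolmogorov operator}
\label{sec:Kol}
Let $\cK=C^{1,1}_b(H)\cap C^1_b(V')$ be the space of test functions of
\cite{MZ}. The gradient of $f\in\cK$ is bounded in $V$. For $x\in V$
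we can thus define
\begin{align*}
  Lf(x)&=-\ip{Ax}{Df(x)}+\int_ZR_f(x,G(x,z))\,m(dz),\\
  R_f(x,k)&=f(x+k)-f(x)-\ip{Df(x)}{k}.
\end{align*}
Since $|R_f(x,k)|\le\Lip(Df)|k|^2$, we have
$|Lf(x)|\lesssim1+|x|_V^p$.

Let $\cC\subset\cK$ be the space of cylindrical functions $F\circ\pi_E$,
where $E\subset V$ is a finite-dimensional subspace, $\pi_E$ is the
orthogonal projection of $H$ onto $E$, and $F\in C_b^\infty(E)$. It
contains $\cos\ip{v}{\cdot}$ and $\sin\ip{v}{\cdot}$ for all $v\in V$.
By uniqueness of Fourier transforms, it is therefore dense in
$L_1(H,\nu)$ for every $\nu\in\cP$.

From now on $\cD$ stands for either $\cK$ or $\cC$, and $\nu$ satisfies
\begin{equation}\label{eq:inf}
  \nu\in\cP_V,\qquad \int Lf\,d\nu=0\quad\forall f\in\cD.
\end{equation}
For $\cD=\cK$ this is the hypothesis on $\nu$ in \cite{MZ}. We begin
with dissipativity, proved by the standard convexity argument that is
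also used there.

\begin{lemma}\label{lm:diss}
  For $f\in\cD$ and $\lambda>0$,
  \begin{equation}\label{eq:pos}
    \lambda\int f^+\,d\nu\le\int(\lambda f-Lf)^+\,d\nu.
  \end{equation}
  Consequently, $(L,\cD)$ is a well-defined, dissipative and closable
  operator in $L_1(H,\nu)$.
\end{lemma}
\begin{proof}
  Let $\beta$ be smooth and convex, with $\beta'=0$ on $(-\infty,0]$
  and $\beta'=1$ on $[1,\infty)$. Then $\beta(nf)\in\cD$, and
  $L\beta(nf)\ge n\beta'(nf)Lf$ by convexity. So
  $\int\beta'(nf)Lf\,d\nu\le0$, and in the limit
  $\int_{\{f>0\}}Lf\,d\nu\le0$. This implies \eqref{eq:pos}. Adding
  \eqref{eq:pos} for $f$ and $-f$ gives dissipativity:
  $\|f\|\le\|f-tLf\|$ for $t>0$, in the norm of $L_1(H,\nu)$.

  Suppose that $f_n\to0$ and $Lf_n\to g$ in this norm. Apply the last
  inequality to $\varphi+f_n/t$, with $\varphi\in\cD$, and let
  $n\to\infty$ and then $t\to0$. We get $\|\varphi\|\le\|\varphi-g\|$,
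  so $g=0$ by density. Thus $L$ respects $\nu$-equivalence classes
  and is closable.
\end{proof}

Next we construct a finite-dimensional substitute for $|\cdot|^2$. It
differs from $|\cdot|^2$ by a Moreau envelope \cite{Mo}. Given
$\eps>0$, choose a finite subset of the unit ball of $V$ that is
$\eps$-dense in that ball for the norm of $H$. Let $E\ne\{0\}$ be a
finite-dimensional subspace of $V$ containing it. For $h\in H$ set
\[
  q(h)=\max_{v\in E}F_h(v),\qquad
  F_h(v)=2\ip{h}{v}-|v|^2-\eps^2|v|_V^2 .
\]
Clearly $q\ge0$, $q(0)=0$ and $q=q\circ\pi_E$. Let $Jh\in E$ be the
unique maximizer. As a proximal map, $J$ is continuous.

\begin{lemma}\label{lm:cost}
  The function $\sqrt q$ is $1$-Lipschitz on $H$, and
  \begin{align}
    q(h+k)&\le q(h)+2\ip{Jh}{k}+|k|^2, &&h,k\in H,\label{eq:semi}\\
    |h|^2-q(h)&=|h-Jh|^2+\eps^2|Jh|_V^2\le2\eps^2|h|_V^2, &&h\in V.
    \label{eq:app}
  \end{align}
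\end{lemma}
\begin{proof}
  As $F_h+|\cdot|^2$ is concave, $F_h(v)\le q(h)-|v-Jh|^2$ on $E$. Hence
  \[
    F_{h+k}(v)\le q(h)+2\ip{Jh}{k}+2\ip{v-Jh}{k}-|v-Jh|^2,
  \]
  and the last two terms add up to at most $|k|^2$. This proves
  \eqref{eq:semi}. Taking $k=-Jh$ shows that $|Jh|^2\le q(h)$, so
  \eqref{eq:semi} yields $\sqrt{q(h+k)}\le\sqrt{q(h)}+|k|$. Finally,
  $Jh$ minimizes $|h|^2-F_h(v)=|h-v|^2+\eps^2|v|_V^2$ over $E$. By the
  choice of $E$ and scaling, some $v\in E$ has $|h-v|\le\eps|h|_V$ and
  $|v|_V\le|h|_V$, which gives \eqref{eq:app}.
\end{proof}

We use Kantorovich duality in the following form
\cite[Thm.~5.10]{Vi}. Let $C$ be a bounded continuous function on
$M\times M$, with $M$ a Polish space. Any two probability measures on
$M$ admit a coupling $(U_1,U_2)$ and bounded functions $\phi_1,\phi_2$
such that
\begin{equation}\label{eq:dual}
  \phi_1(s)=\inf_{t}\,[\phi_2(t)+C(s,t)],\qquad
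  \phi_2(t)=\sup_{s}\,[\phi_1(s)-C(s,t)],
\end{equation}
and $\phi_1(U_1)-\phi_2(U_2)=C(U_1,U_2)$ almost surely.

The next proposition is the main step.

\begin{prop}\label{prop:uniq}
  Let $\lambda>0$ and $\sigma\in\cP$. There is at most one
  $\rho\in\cP_V$ such that
  \begin{equation}\label{eq:res}
    \int(\lambda f-Lf)\,d\rho=\lambda\int f\,d\sigma
    \qquad\forall f\in\cC.
  \end{equation}
\end{prop}
\begin{proof}
  Let $\rho_1,\rho_2$ be two solutions. Fix $\eps>0$, take $E$, $q$,
  $J$ as above, and set
  \[
    c=q\wedge1,\qquad S=\{v\in V:\ |v|_V\le1,\ |v|\le\eps\}.
  \]
  By Lemma~\ref{lm:cost}, $c$ is Lipschitz. Let $\gamma$ be a
  probability measure on $E$ with a smooth density supported in
  $S\cap E$.

  \smallskip
  \emph{Step 1: the test functions.}
  Apply duality to $\rho_1\otimes\gamma$ and $\rho_2\otimes\gamma$ on
  $H\times E$, with cost $c(x_1+\xi_1-x_2-\xi_2)$. Denote the coupled
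  variables by $(X_i,\xi_i)$, $i=1,2$, and put
  \[
    Y_i=X_i+\xi_i,\qquad h=Y_1-Y_2.
  \]
  By \eqref{eq:dual}, the potentials are bounded Lipschitz functions of
  $\pi_E(x+\xi)$. We regard them as functions
  $\phi_i=\phi_i\circ\pi_E$ on $H$. Then
  \begin{equation}\label{eq:contact}
    \phi_1(y_1)-\phi_2(y_2)\le c(y_1-y_2)\ \text{ on }H\times H,
    \quad\text{with equality a.s.\ at }(Y_1,Y_2).
  \end{equation}
  The functions $f_i=\int\phi_i(\cdot+\xi)\,\gamma(d\xi)$ belong to
  $\cC$, and $f_1\le f_2$ because $c(0)=0$. Hence \eqref{eq:res} gives
  \begin{equation}\label{eq:test}
    \lambda\,\E c(h)=\lambda\int f_1\,d\rho_1-\lambda\int f_2\,d\rho_2
    \le\E\big[Lf_1(X_1)-Lf_2(X_2)\big].
  \end{equation}

  \smallskip
  \emph{Step 2: the maximum principle.}
  Let $\theta=1_{\{q(h)<1\}}$ and $w=2\theta Jh$. Almost surely, for
  all $k_1,k_2\in H$,
  \begin{equation}\label{eq:max}
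    \begin{split}
      &[\phi_1(Y_1+k_1)-\phi_1(Y_1)]-[\phi_2(Y_2+k_2)-\phi_2(Y_2)]\\
      &\qquad\le c(h+k_1-k_2)-c(h)
      \le\ip{w}{k_1-k_2}+\theta|k_1-k_2|^2 .
    \end{split}
  \end{equation}
  The first inequality follows from \eqref{eq:contact}. The second
  follows from \eqref{eq:semi} if $\theta=1$, and from $c\le1$ if
  $\theta=0$.

  Since $X_i$ and $\xi_i$ are independent, $\pi_EY_i$ has a density on
  $E$. By Rademacher's theorem, $\phi_i$ is a.s.\ differentiable at
  $Y_i$. Taking $k_2=0$ or $k_1=0$ in \eqref{eq:max}, we find
  $D\phi_1(Y_1)=D\phi_2(Y_2)=w$. In particular $w$ is a bounded
  $E$-valued random variable. Averaging over $\xi_i$ gives, for every
  $k\in H$,
  \begin{align*}
    Df_i(X_i)&=\E[\,w\mid X_i\,],\\
    R_{f_i}(X_i,k)&=\E[\,\phi_i(Y_i+k)-\phi_i(Y_i)-\ip{w}{k}\mid X_i\,].
  \end{align*}
  By independence, the second formula remains valid for
  $k=k_i:=G(X_i,z)$, which is square integrable for $m$-a.e.\ $z$.
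  Thus \eqref{eq:max} yields
  \[
    \E\big[R_{f_1}(X_1,k_1)-R_{f_2}(X_2,k_2)\big]
    \le\E\,\theta|k_1-k_2|^2 .
  \]
  Integrating over $Z$, inserting the result in \eqref{eq:test}, and
  using \eqref{eq:mon}, we obtain
  \begin{equation}\label{eq:key}
    \begin{split}
      \lambda\,\E c(h)
      &\le\E\,\theta\big(|G(X_1,\cdot)-G(X_2,\cdot)|_m^2
        -2\ip{AX_1-AX_2}{Jh}\big)\\
      &\le2\,\E\big|\ip{AX_1-AX_2}{X_1-X_2-Jh}\big| .
    \end{split}
  \end{equation}

  \smallskip
  \emph{Step 3: the limit $\eps\to0$.}
  By \eqref{eq:app}, $|h-Jh|\le2\eps|h|_V$ and $|h-Jh|_V\le3|h|_V$.
  Therefore
  \[
    X_1-X_2-Jh=(h-Jh)-\xi_1+\xi_2\in(3|h|_V+2)\,S .
  \]
  Moreover $|h|_V\le|X_1|_V+|X_2|_V+2$, so $\E|h|_V^p$ is bounded
  uniformly in $\eps$. For $\ell\in V'$ put
  $\omega_\eps(\ell)=\sup_{v\in S}|\ip{\ell}{v}|$, and let
  $p'=p/(p-1)$. By \eqref{eq:key} and H\"older's inequality,
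  \[
    \E c(h)\lesssim\sum_{i=1,2}
    \Big(\int\omega_\eps(Ax)^{p'}\,\rho_i(dx)\Big)^{1/p'},
  \]
  with a constant independent of $\eps$. Now
  $\omega_\eps(\ell)\le|\ell-\ell_0|_{V'}+\eps|\ell_0|$ for every
  $\ell_0\in H$. As $H$ is dense in $V'$, it follows that
  $\omega_\eps\to0$ pointwise. Also
  $\omega_\eps(Ax)^{p'}\le|Ax|_{V'}^{p'}\lesssim1+|x|_V^p$ by
  \eqref{eq:growth}. Dominated convergence gives $\E c(h)\to0$, and
  then, by \eqref{eq:app},
  \[
    \E(|h|^2\wedge1)\le\E c(h)+2\eps^2\,\E|h|_V^2\to0 .
  \]
  Since $|X_1-X_2|\le|h|+2\eps$, every bounded Lipschitz $f$ satisfies
  \[
    \Big|\int f\,d\rho_1-\int f\,d\rho_2\Big|
    \lesssim\E(|X_1-X_2|\wedge1)\to0 .
  \]
  Hence $\rho_1=\rho_2$.
\end{proof}

The main theorem now follows quickly.

\begin{thm}\label{thm:main}
  Assume \eqref{eq:inf}. The closure $\bar L$ of $(L,\cD)$ in
  $L_1(H,\nu)$ is the generator of a strongly continuous contraction
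  semigroup $T_t$. This semigroup is Markovian and leaves $\nu$
  invariant, and $\cC$ is a core for $\bar L$.
\end{thm}
\begin{proof}
  Let $g\in L_\infty(H,\nu)$, with $|g|\le1$, annihilate $(I-L)\cC$.
  Testing with the constant function $1$ gives $\int g\,d\nu=0$. Thus
  $\nu$ and $(1+g)\nu$ both lie in $\cP_V$ and solve \eqref{eq:res}
  with $\lambda=1$ and $\sigma=\nu$. By Proposition~\ref{prop:uniq},
  $g=0$. Hence $(I-L)\cC$ is dense in $L_1(H,\nu)$.

  By Lemma~\ref{lm:diss} and the Lumer--Phillips theorem, the closures
  of $(L,\cC)$ and $(L,\cD)$ both generate strongly continuous
  contraction semigroups. One extends the other, so they are equal.
  Inequality \eqref{eq:pos} passes to $\bar L$ and shows that its
  resolvent preserves positivity; so, therefore, does $T_t$. Since
  $L1=0$, we have $T_t1=1$. Finally, \eqref{eq:inf} also passes to
  $\bar L$, so that $\frac{d}{dt}\int T_tf\,d\nu=\int\bar LT_tf\,d\nu=0$
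  for $f\in D(\bar L)$. Invariance of $\nu$ follows by density.
\end{proof}

The same proposition identifies $T_t$ with the transition semigroup,
even when $\nu$ is not known beforehand to be invariant for $P_t$.

\begin{coroll}\label{cor:id}
  A measure $\nu\in\cP$ is invariant for $P_t$ if and only if it
  satisfies \eqref{eq:inf} with $\cD=\cC$. In that case $T_tf=P_tf$
  $\nu$-a.e., for all bounded Borel functions $f$.
\end{coroll}
\begin{proof}
  The finite-dimensional It\^o formula gives
  \begin{equation}\label{eq:dynkin}
    P_tf=f+\int_0^tP_sLf\,ds,\qquad f\in\cC.
  \end{equation}
  If $\nu$ is invariant, then $\nu\in\cP_V$ by Theorem~\ref{thm:inv},
  and integrating \eqref{eq:dynkin} gives \eqref{eq:inf}. Conversely,
  assume \eqref{eq:inf}. The measure
  $\lambda\int_0^\infty e^{-\lambda t}P_t^*\nu\,dt$ belongs to $\cP_V$
  by \eqref{eq:energy}, and solves \eqref{eq:res} with $\sigma=\nu$ by
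  \eqref{eq:dynkin}. So it equals $\nu$ for every $\lambda>0$.
  Uniqueness of Laplace transforms and right continuity of the paths
  give $P_t^*\nu=\nu$. Then $P_t$ extends to a strongly continuous
  contraction semigroup on $L_1(H,\nu)$. By \eqref{eq:dynkin}, its
  generator agrees with $\bar L$ on the core $\cC$, hence equals
  $\bar L$.
\end{proof}

\begin{rmk}
  The domain $D(L)$ displayed at the start of \cite[\S3]{MZ} is printed
  as a subset of $C^2_b(H)\cap C^1_b(V)$. The pairing $\ip{Ax}{Df(x)}$
  requires $Df(x)\in V$, and the proofs there are carried out on $\cK$,
  so we read $V'$ in place of $V$. Then $\cC\subset D(L)\subset\cK$, and
  Theorem~\ref{thm:main} with $\cD=\cK$ contains \cite[Thm.~3.2]{MZ}.
  More generally, $\bar L$ is maximal dissipative, so every dissipative
  extension of $(L,\cC)$ has closure $\bar L$, whatever its domain.
\end{rmk}

\begin{rmk}
  In \cite{MZ}, the derivative of the regularized flow is bounded in
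  the norm of $V'$ by an appeal to monotonicity. That step seems to
  need further justification, because monotonicity by itself gives
  contraction only in the norm of $H$. No such bound enters the proof
  above.
\end{rmk}

\section{Applications}\label{sec:ex}
To apply the results, only the assumptions of Section~\ref{sec:inv}
have to be checked. The approximating operators constructed in
\cite[\S4]{MZ} are no longer needed. Below, $\mathcal O\subset\R^d$ is a
smooth bounded domain and $p>2$.

\subsection{Drift in divergence form}
Take $H=L_2(\mathcal O)$, $V=\mathring W^1_p(\mathcal O)$, and
$\ip{Au}{v}=\int_{\mathcal O}a(\nabla u)\cdot\nabla v$. Here
$a:\R^d\to\R^d$ is continuous and monotone, with
$|a(r)|\lesssim1+|r|^{p-1}$ and $a(r)\cdot r\ge b_1|r|^p-b_2$ for some
$b_1,b_2>0$. For additive noise $G\in L_2(Z,m;H)$, conditions
\eqref{eq:mon}--\eqref{eq:growth} follow from these properties and the
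inequalities of H\"older and Poincar\'e. Thus an ergodic invariant
measure exists, and for every invariant measure $\nu$ the space $\cC$
is a core for the generator of $P_t$ in $L_1(H,\nu)$.

If $a$ is strongly monotone, for instance $a(r)=r+|r|^{p-2}r$, then
$\ip{Ax-Ay}{x-y}\ge\kappa|x-y|^2$ for some $\kappa>0$. The same
conclusions then hold for every multiplicative noise with
$|G(x,\cdot)-G(y,\cdot)|_m^2\le2\kappa|x-y|^2$.

\subsection{Porous media equations}
Take $H=W_2^{-1}(\mathcal O)$, $V=L_p(\mathcal O)$, and
$A=-\Delta\beta(\cdot)$, so that $\ip{Au}{v}=\int_{\mathcal O}\beta(u)v$.
Let $\beta:\R\to\R$ be continuous and nondecreasing, with
$|\beta(r)|\lesssim1+|r|^{p-1}$ and $r\beta(r)\ge b_1|r|^p-b_2$. The
embedding of $V$ in $H$ is compact, and
\eqref{eq:mon}--\eqref{eq:growth} hold for every $G\in L_2(Z,m;H)$. The
conclusions of the previous example therefore apply here as well.

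\end{document}
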